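\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Pb}{\mathbb P}
\newcommand{\half}{\sideset{}{'}\sum_{1\le r\le d/2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exceptional zeros of generalized Ramanujan polynomials]{On the exceptional zeros of\\ generalized Ramanujan polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11B68, 11N64, 30C15}
\keywords{Generalized Ramanujan polynomial, period polynomial, unimodularity of zeros, random Euler product}

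\begin{abstract}
We prove that for every Dirichlet character $\chi$, the generalized Ramanujan polynomial $S_{2n}(x;\chi,\ov\chi)$ has at most four nonzero zeros off the unit circle. Pathak recently proved this for real nonprincipal $\chi$. For any other pair of primitive nonprincipal characters, only boundedly many zeros lie on the circle. For real $\chi$, we describe the set of all $n$ for which exceptional zeros occur, and bound in terms of the modulus the point at which their eventual behavior begins. We also confirm Pathak's prediction that exceptional zeros persist for a limiting proportion of characters strictly between $0$ and $1$. In every even weight $k\ge6$, the Riemann hypothesis for period polynomials fails for a positive proportion of the odd quadratic twists of the level one Eisenstein series.
\end{abstract}

\maketitle

\section{\bf Introduction}

The period polynomial of a newform $f\in S_k(\Gamma_0(N))$ of even weight $k\ge4$ is
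\[
r_f(X)=\int_0^{i\infty}f(\tau)(\tau-X)^{k-2}\,d\tau .
\]
Following work in level one by Conrey, Farmer and Imamo\u glu \cite{CFI} and by El-Guindy and Raji \cite{EGR}, Jin, Ma, Ono and Soundararajan \cite{JMOS} showed that its zeros lie on $|X|=N^{-1/2}$. This statement is known as the Riemann hypothesis for period polynomials.

For the level one Eisenstein series, the odd periods give the Ramanujan polynomials. These have exactly four zeros off the unit circle $\Sone$, by a theorem of Murty, Smyth and Wang \cite{MSW}. Variants were treated by Lal\'in and Rogers \cite{LR} and by Lal\'in and Smyth \cite{LS}. Given Dirichlet characters $\chi$ mod $L$ and $\psi$ mod $M$, Berndt and Straub \cite{BS} defined
\[
S_k(x;\chi,\psi)=\sum_{s=0}^k\frac{B_{s,\chi}}{s!}\frac{B_{k-s,\psi}}{(k-s)!}\Bigl(\frac{Lx}{M}\Bigr)^{k-s-1},
\quad\text{where}\quad
\sum_{a=1}^L\frac{\chi(a)ue^{au}}{e^{Lu}-1}=\sum_{s\ge0}B_{s,\chi}\frac{u^s}{s!}.
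\]
For primitive nonprincipal characters these are, up to scaling, period polynomials of Eisenstein newforms. The pairs of conjugate characters correspond to the twists $\sum\chi(m)\sigma_{k-1}(m)q^m$ of the level one series.

Call a zero \emph{exceptional} if it is nonzero and does not lie on $\Sone$. Berndt and Straub \cite[Conjecture 7.9]{BS} conjectured that $S_{2n}(x;\chi,\chi)$ has no exceptional zeros when $\chi$ is real and nonprincipal. Pathak \cite[Theorem 1.2]{P} proved that for such $\chi$ there are at most four, and none if $\chi$ is primitive and even. The same paper disproves the conjecture with the example $S_6(x;\chi_{163},\chi_{163})$, where $\chi_{163}=(\frac{\cdot}{163})$. Our first theorem gives the bound four with no hypothesis on the character.

\begin{theorem}\label{T:four}
Let $\chi$ be any Dirichlet character, let $n\ge2$, and suppose $S_{2n}(x;\chi,\ov\chi)\not\equiv0$. Then $S_{2n}(x;\chi,\ov\chi)$ has either no exceptional zeros or exactly four, of the form $\pm\xi,\ \pm1/\ov\xi$. In the second case all its nonzero zeros are simple. There are no exceptional zeros if $\chi$ is primitive, even and nonprincipal, or if $\chi$ is odd and $B_{1,\chi}=0$.
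\end{theorem}

For the principal characters mod $1$ and mod $2$ this is contained in \cite{MSW} and \cite{LR}. Berndt and Straub observed that $S_k(x;\chi,\psi)$ is in general not self-inversive. The next theorem shows that Theorem \ref{T:four} extends to no other primitive nonprincipal pair.

\begin{theorem}\label{T:pairs}
Let $\chi,\psi$ be primitive and nonprincipal, with $\psi\ne\ov\chi$. Then every nonzero polynomial $S_k(x;\chi,\psi)$ has $O_{\chi,\psi}(1)$ zeros on $\Sone$, counted with multiplicity.
\end{theorem}

We next ask for which $n$ exceptional zeros occur. Let $\chi$ mod $N$ be induced by the primitive character $\chi^*$ mod $f$. Put $\e=0$, $1$ or $2$ according as $\chi$ is principal, odd, or even and nonprincipal. Following \cite{P}, let $T$ be the set of primes dividing $N$ but not $f$, and set
\[
Q=f\prod_{p\in T}p,\qquad V_s(\chi)=L(s,\chi^*)\prod_{p\in T}\bigl(1-\chi^*(p)p^{1-s}\bigr),\qquad \alpha_r=V_{2r+\e}(\chi).
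\]
The series $A(y)=\sum_{r\ge0}\alpha_ry^r$ continues meromorphically to $\mathbb C$, with poles only at positive squares. We call $\chi$ \emph{admissible} if it is real and nonprincipal and $\alpha_0\neq0$. Among real nonprincipal characters, this excludes only the odd ones with $B_{1,\chi}=0$. For admissible $\chi$, put
\[
I_\chi=A(-1),\qquad J_\chi=2A'(-1),
\]
\[
\cE(\chi)=\{d\ge2:\ S_{2(d+\e)}(x;\chi,\chi)\text{ has exceptional zeros}\}.
\]
There are no exceptional zeros for $d\le1$.

Pathak \cite[Theorems 1.3 and 1.4]{P} showed, for admissible $\chi$ other than the primitive even ones, that $I_\chi\ne0$ and that $\cE(\chi)$ is finite if $I_\chi>0$ and cofinite if $I_\chi<0$. Let $d_0(\chi)\ge2$ be the least integer such that $\cE(\chi)$ contains either all or none of the integers $d\ge d_0(\chi)$. The problem of bounding this threshold by arithmetic data is posed in \cite[Section 7]{P}.

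\begin{theorem}\label{T:structure}
Let $\chi$ be admissible. Then $1/5<J_\chi<2$ and $|I_\chi|\ge\exp(-CQ^2\log^3Q)$, where $C$ is an effective absolute constant. Moreover:
\begin{enumerate}[(i)]
\item If $I_\chi>0$, then every $d\in\cE(\chi)$ is even and satisfies $d4^{-d}>I_\chi$. In particular, $d_0(\chi)\ll Q^2\log^3Q$.
\item If $I_\chi<0$, then $\cE(\chi)$ contains every $d\ge d_0(\chi)$ and no odd $d<d_0(\chi)$. The integer $d_0(\chi)$ is even, and
\[
\Bigl|d_0(\chi)-\frac{J_\chi}{|I_\chi|}\Bigr|<3 .
\]
In particular, $\log d_0(\chi)\ll Q^2\log^3Q$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Example.} Lemma \ref{L:sign} and Proposition \ref{P:order} below show that $\cE(\chi)=\{2,3,4,\dots\}$ whenever $0<\alpha_0\le1/4$. Since $L(1,\chi_{163})=\pi/\sqrt{163}<1/4$, the character $\chi_{163}$ is a counterexample to the Berndt--Straub conjecture in \emph{every} even weight $k\ge6$.

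\medskip

Let $\cF_1$ be the family of primitive odd real characters, ordered by conductor. Let $\cF_2$ be the family of imprimitive even real nonprincipal characters, ordered by modulus and counted separately at each modulus. Pathak \cite[Section 7]{P} found that $I_\chi<0$ for about $2.31\%$ and $0.058\%$ of their members up to $10^6$, and predicted that both proportions have limits strictly between $0$ and $1$. We prove this, together with its analogue in each degree.

\begin{theorem}\label{T:density}
Fix one of the families $\cF_1,\cF_2$. For any collection $\mathcal C$ of sets of integers, the characters with $\cE(\chi)\in\mathcal C$ have a density in the family. Let $\mu_d$ be the density of those with $d\in\cE(\chi)$, and $\mu_\infty$ the density of those with $I_\chi<0$. Then:
\begin{enumerate}[(i)]
\item $0<\mu_d<1$ for $2\le d\le\infty$, and $\mu_3<\mu_5<\mu_7<\dots<\mu_\infty$.
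\item $\mu_\infty-\mu_d\asymp1/d$ for odd $d\ge3$, and $\mu_\infty-\mu_d=O(d4^{-d})$ for even $d\ge2$.
\item For $D\ge2$, the characters with $d_0(\chi)>D$ have density $\asymp1/D$.
\end{enumerate}
\end{theorem}

Formula \eqref{mu} expresses each $\mu_d$ through a random Euler product. Our last theorem shows that the parity restrictions in Theorem \ref{T:structure} cannot be strengthened.

\begin{theorem}\label{T:patterns}
In each of $\cF_1$ and $\cF_2$, each of the following conditions holds on a set of positive density:
\begin{enumerate}[(i)]
\item $\cE(\chi)=E$, for any given finite set $E$ of positive even integers;
\item $\cE(\chi)\cap2\mathbb Z=E$, for any given cofinite subset $E$ of the positive even integers;
\item $I_\chi<0$ and $d_0(\chi)=D$, for any given even $D\ge2$.
\end{enumerate}
\end{theorem}

Thus a finite set is the set of weights in which some odd quadratic twist has exceptional zeros if and only if it consists of weights $k\ge6$ with $k\equiv2\pmod4$.

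The sign argument of \cite{P} requires real coefficients. We instead write the relevant polynomial as $G(y)+y^d\,\ov{G(1/\ov y)}$, a device used for polynomial $G$ in \cite{LS}. Our $G$ has a pole at $1$, and the main estimate shows that $\Im G$ is monotonic on $\Sone\setminus\{1\}$ for nonprincipal $\chi$. For admissible $\chi$, exceptional zeros occur exactly when $\alpha_0$ lies below a threshold $\tau_d$ determined by $\alpha_1,\dots,\alpha_d$. Large primes can move $\alpha_0$ freely while hardly moving $\tau_d$, and this leads to the density theorems.

\section{\bf Preliminaries}

\subsection{Bernoulli numbers and \texorpdfstring{$L$}{L}-values}
For $m\ge\e$ with $m\equiv\e\pmod2$, we have
\begin{equation}\label{bern}
\frac{B_{m,\chi}}{m!}=\kappa_\chi\Bigl(\frac{Q}{2\pi i}\Bigr)^mV_m(\ov\chi),
\end{equation}
where $\kappa_\chi\ne0$ does not depend on $m$. For primitive $\chi$ this is the classical formula \cite[equation (23)]{BS}, supplemented by $\zeta(0)=-1/2$. The general case follows from $B_{m,\chi}=B_{m,\chi^*}\prod_{p\in T}(1-\chi^*(p)p^{m-1})$. All other $B_{m,\chi}$ vanish, except $B_{1,\chi}$ when $N=1$. Hence, for $n\ge2$ and $d=n-\e$,
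\begin{equation}\label{H}
S_{2n}(x;\chi,\ov\chi)=C_{\chi,n}\,x^{\e-1}H_d(x^2),\qquad H_d(y)=\sum_{r=0}^d\alpha_r\ov{\alpha_{d-r}}\,y^r,\qquad C_{\chi,n}\ne0 .
\end{equation}
The Euler product shows that $\alpha_r\ne0$ for $r\ge1$. It also gives, for $s>1$,
\[
V_s(\chi)=\sum_{\nu\ge1}\frac{b(\nu)}{\nu^s},\qquad b(\nu)=\chi^*(\nu)\prod_{p\in T,\ p\mid\nu}(1-p).
\]
Writing $\delta_r=\alpha_r-1$, we obtain
\begin{equation}\label{A}
A(y)=\alpha_0+\frac y{1-y}+\sum_{r\ge1}\delta_ry^r=\alpha_0+\sum_{\nu\ge1}\frac{b(\nu)}{\nu^{\e}}\,\frac{y}{\nu^2-y}.
\end{equation}
The first series converges for $|y|<4$, and the second gives the continuation to $\mathbb C$.

Throughout, $F^*(y)=\ov{F(1/\ov y)}$. A prime on a sum over $r$ means that the term $r=d/2$, if present, is halved.

\subsection{A unimodularity criterion}

\begin{lemma}\label{L:crit}
Let $d\ge2$, let $P$ be a polynomial of degree at most $d$, and put $G(y)=y/(1-y)+P(y)$. Then $H=G+y^dG^*$ is a polynomial of degree at most $d$. Assume $H\not\equiv0$, and let $\gamma(\theta)=G(e^{i\theta})$ for $0<\theta<2\pi$.
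\begin{enumerate}[(i)]
\item If $\gamma$ avoids $(-\infty,0]$, then $H$ has $d$ distinct zeros on $\Sone$.
\item If $\gamma$ avoids $[0,\infty)$, then $H$ has at least $d-2$ distinct zeros on $\Sone$.
\item If $\gamma(\theta)$ is real for exactly one $\theta$, then either all zeros of $H$ lie on $\Sone$, or $H$ has at least $d-2$ distinct zeros on $\Sone$.
\end{enumerate}
\end{lemma}

\begin{proof}
The term $y/(1-y)$ contributes $y+\dots+y^{d-1}$ to $H$. At $y=e^{i\theta}$ this term equals $-\frac12+\frac i2\cot\frac\theta2$. Thus $\Re\gamma$ is bounded, while $\Im\gamma$ tends to $+\infty$ at $0$ and to $-\infty$ at $2\pi$. In cases (i) and (ii), choose $\arg\gamma$ continuously with limit $\pi/2$ at $0$. Then
\[
e^{-id\theta/2}H(e^{i\theta})=2|\gamma(\theta)|\cos\phi(\theta),\qquad\phi(\theta)=d\theta/2-\arg\gamma(\theta).
\]
The function $\phi$ runs from $-\pi/2$ to $d\pi+\pi/2$ in case (i), and from $-\pi/2$ to $d\pi-3\pi/2$ in case (ii). So it passes through at least $d$, respectively $d-2$, odd multiples of $\pi/2$.

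In case (iii), part (i) or (ii) applies unless the real value of $\gamma$ is $0$. If it is $0$, then (i) applies to $G+\eta$ for every small $\eta>0$. Hence $H+\eta(1+y^d)$ has all its zeros on $\Sone$, and so does $H$ by Hurwitz's theorem.
\end{proof}

\subsection{Elementary estimates}
The function $b$ is multiplicative, and $|b(\nu)|\le\beta(\nu):=\prod_{p\mid\nu}(p-1)$.

\begin{lemma}\label{L:est}
We have
\[
\sum_{m\text{ odd}}\frac{\beta(m)}{m^3}<\frac76,\qquad
|V_s(\chi)-1|\le\sum_{\nu\ge2}\frac{\beta(\nu)}{\nu^s}<
\begin{cases}1/3,&s=3,\\1/6,&s=4,\\ \frac75\,2^{-s},&s\ge5.\end{cases}
\]
In particular, for nonprincipal $\chi$,
\begin{equation}\label{delta}
|\delta_1|\le\tfrac13,\qquad|\delta_r|\le0.7\cdot4^{-r}\quad(r\ge2).
\end{equation}
Any sequence satisfying \eqref{delta} also satisfies
\begin{equation}\label{err}
\sum_{r>d}r|\delta_r|+\half r|\delta_r\delta_{d-r}|<0.011\qquad(d\ge4).
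\end{equation}
\end{lemma}

\begin{proof}
The Euler factor of $\sum\beta(\nu)\nu^{-s}$ is $1+(p-1)/(p^s-1)$. At $s=3$ it is less than $(1-p^{-2})^{-1}$. Using this for $p\ge11$ gives
\[
\sum_{m\text{ odd}}\frac{\beta(m)}{m^3}<\frac{\pi^2}8\cdot\frac{112}{117}\cdot\frac{768}{775}\cdot\frac{2784}{2793}<1.1666<\frac76 .
\]
The factor at $2$ is $8/7$, so the sum over all $\nu\ge1$ is less than $4/3$. At $s=5$, we use $\sum_{p\ge5}p^{-4}<\pi^4/96-1-1/81<0.0024$. The full sum is then less than $\frac{32}{31}\cdot\frac{122}{121}\,e^{0.0024}<1+\frac7{160}$. Increasing $s$ by $1$ at least halves the sum over $\nu\ge2$, which gives the other cases.

Finally, the left side of \eqref{err} is at most
\[
0.7\sum_{r\ge5}r4^{-r}+\frac{0.7}{3\cdot64}+0.49\Bigl(\frac{d^2}8-1\Bigr)4^{-d}\le\frac{0.7}{144}+\frac{0.7}{192}+\frac{0.49}{256}<0.011.\qedhere
\]
\end{proof}

\subsection{A monotonicity estimate}
The triangle inequality alone does not give the next bound for odd characters. We gain the necessary amount by pairing each odd $m$ with $2m$.

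\begin{lemma}\label{L:mono}
If $\chi$ is nonprincipal, then $\Re\bigl((1-y)^2A'(y)\bigr)>0.044$ for $y\in\Sone\setminus\{1\}$.
\end{lemma}

\begin{proof}
By \eqref{A}, $(1-y)^2A'(y)=1+4W$, where
\[
W=\sum_{\nu\ge2}b(\nu)\nu^{1-\e}w_\nu,\qquad w_\nu=\frac\nu4\Bigl(\frac{1-y}{\nu^2-y}\Bigr)^2 .
\]
We must show that $-\Re W<0.239$. The point $(1-y)/(\nu^2-y)$ lies on the circle with diameter $[0,2/(\nu^2+1)]$. Hence $|w_\nu|\le\nu/(\nu^2+1)^2<\nu^{-3}$. If $\e=2$, this gives $|W|<1/6$.

Let $\e=1$ and $v=b(2)$, so that $|v|\le1$. The terms with $4\mid\nu$ contribute at most $\frac1{56}\cdot\frac76=\frac1{48}$ in absolute value. For odd $m\ge3$, the terms $m$ and $2m$ add up to
\[
b(m)(1+v/8)w_m+b(m)v\,(w_{2m}-w_m/8).
\]
Treating $m=3$ separately, we have
\[
\sum_{m\ge3\text{ odd}}\beta(m)|w_m|\le\frac16-\frac2{27}+\frac3{100}<Y:=0.153 .
\]
Next,
\[
w_{2m}-\frac{w_m}8=\frac{(1-y)^2}{32m^3}\Bigl(\Bigl(1-\frac y{4m^2}\Bigr)^{-2}-\Bigl(1-\frac y{m^2}\Bigr)^{-2}\Bigr).
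\]
Expanding in powers of $y$ bounds this by $\eta_m/(8m^3)$, where $\eta_m=(1-m^{-2})^{-2}-(1-m^{-2}/4)^{-2}$. The numbers $\eta_m$ decrease, with $\eta_3<0.21$ and $\eta_5<0.07$. Therefore
\[
\sum_{m\ge3\text{ odd}}\beta(m)\Bigl|w_{2m}-\frac{w_m}8\Bigr|\le\frac18\Bigl(0.21\cdot\frac2{27}+0.07\cdot\frac5{54}\Bigr)<0.003 .
\]
Since $|1+v/8|\le\frac12(1+|1+v/8|^2)\le\frac{129}{128}+\frac18\Re v$, it follows that
\[
-\Re W\le-\Re(vw_2)+Y\Bigl|1+\frac v8\Bigr|+\frac1{48}+0.003\le\Bigl|w_2-\frac Y8\Bigr|+\frac{129}{128}Y+\frac1{48}+0.003 .
\]
Now $w_2=\rho ce^{2i\varphi}$ for some real $\varphi$, where $\rho=2/25$ and $c=\cos^2\varphi$. With $a=Y/8<\rho/4$,
\[
|w_2-a|^2=\rho(\rho-4a)c^2+2a\rho c+a^2\le(\rho-a)^2 .
\]
Hence $-\Re W\le0.08+\frac{113}{128}\cdot0.153+\frac1{48}+0.003<0.239$.
\end{proof}

\section{\bf Zeros of the polynomials \texorpdfstring{$S_k(x;\chi,\psi)$}{Sk(x;chi,psi)}}

\subsection{Conjugate characters}
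For $d\ge2$, put
\[
G(y)=\alpha_0\ov{\alpha_d}+\frac y{1-y}+K(y),\qquad
K(y)=-\ov{\delta_d}+\sum_{r=1}^d\delta_ry^r+\half\delta_r\ov{\delta_{d-r}}\,y^r .
\]
Comparing coefficients gives $H_d=G+y^dG^*$. Also, by \eqref{A},
\begin{equation}\label{GA}
G(y)-A(y)=\text{constant}+\half\delta_r\ov{\delta_{d-r}}\,y^r-\sum_{r>d}\delta_ry^r .
\end{equation}
As before, let $\gamma(\theta)=G(e^{i\theta})$, so that
\begin{equation}\label{ReG}
\Re\gamma(\theta)=\Re(\alpha_0\ov{\alpha_d})-\tfrac12+\Re K(e^{i\theta}).
\end{equation}

\begin{proposition}\label{P:main}
Let $\chi$ be any Dirichlet character and $d\ge4$. Then either all zeros of $H_d$ lie on $\Sone$, or $H_d$ has at least $d-2$ distinct zeros on $\Sone$.
\end{proposition}

\begin{proof}
Suppose first that $\chi$ is nonprincipal. By \eqref{GA} and \eqref{err}, $|G'-A'|<0.011$ on $\Sone$. Lemma \ref{L:mono} then gives $\Re((1-y)^2G'(y))>0$ for $y=e^{i\theta}\ne1$. Since $(1-y)^2=-y|1-y|^2$, we obtain
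\[
\frac{d}{d\theta}\Im\gamma(\theta)=\Re\bigl(yG'(y)\bigr)<0 .
\]
Thus Lemma \ref{L:crit}(iii) applies.

Next let $\chi$ be principal with $Q\ge3$. Then $\alpha_0=-\frac12\prod_{p\mid Q}(1-p)$ is a nonzero integer, equal to $1$ only for $Q=3$. We have $|\delta_1|<1$, and $\delta_1=\pi^2/9-1\in(0,0.1)$ if $Q=3$. Lemma \ref{L:est} gives $\sum_{r\ge2}|\delta_r|<0.2$, $|\delta_{d-1}|<0.03$ and $|\delta_d|<0.01$. Hence $|K|<|\delta_1|+0.3$ on $\Sone$. On the other hand, $|\alpha_0\alpha_d-\frac12|$ exceeds $1.4$ if $Q>3$, and exceeds $0.4$ if $Q=3$. By \eqref{ReG}, $\Re\gamma$ has constant sign, so Lemma \ref{L:crit}(i) or (ii) applies.

Finally let $Q\le2$. Then $b(\nu)=1$ for all $\nu$, or $b(\nu)=(-1)^{\nu-1}$ for all $\nu$. For $0<\theta<\pi$, \eqref{A} gives
\[
\frac{\Im A(e^{i\theta})}{\sin\theta}=\sum_{\nu\ge1}\frac{b(\nu)}{\nu^2+\nu^{-2}-2\cos\theta}\ge\frac1{2-2\cos\theta}-\frac1{17/4-2\cos\theta}\ge0.09 .
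\]
Since $|\delta_r|\le\zeta(2r)-1$, the sequence $\delta_r/2$ satisfies \eqref{delta}. The coefficients in \eqref{GA} are real and $|\sin r\theta|\le r\sin\theta$, so \eqref{err} yields $\Im\gamma(\theta)\ge(0.09-0.044)\sin\theta>0$. By symmetry, $\gamma$ is real only at $\theta=\pi$, and Lemma \ref{L:crit}(iii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:four}]
Since $H_d=y^dH_d^*$, its exceptional zeros come in pairs $y,1/\ov y$ of equal multiplicity. Suppose that such a pair exists. Then $H_d$ has at least $d-2$ distinct zeros on $\Sone$. For $d\ge4$ this is Proposition \ref{P:main}, and for $d\le3$ it follows from the pairing. These $d$ points are all the zeros of $H_d$. So the zeros are simple and $H_d(0)\neq0$, which means $\alpha_0\ne0$. By \eqref{bern} and \eqref{H}, this proves every assertion except the one on primitive even characters.

Let $\chi$ be primitive, even and nonprincipal. We may assume $d\ge2$. Here $|\delta_r|\le\zeta(2r+2)-1$, so $\sum_{r\ge1}|\delta_r|\le7/4-\zeta(2)<0.106$ and $|\delta_d|<0.018$. Thus $|K|<0.14$ on $\Sone$. Expanding the Euler products gives
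\[
\Bigl|\frac1{\alpha_0\ov{\alpha_d}}-1\Bigr|\le\frac{\zeta(2)\zeta(6)}{\zeta(4)}-1<0.55 .
\]
Inverting this disk, we find $\Re(\alpha_0\ov{\alpha_d})>1/1.55>0.64$. Hence $\Re\gamma>0$ by \eqref{ReG}, and Lemma \ref{L:crit}(i) completes the proof.
\end{proof}

\subsection{Other pairs of characters}

\begin{proof}[Proof of Theorem \ref{T:pairs}]
Let a tilde mark the quantities attached to $\ov\psi$. By \eqref{bern}, $S_k(x;\chi,\psi)$ is a monomial times $H(x^2)$, where
\[
H(y)=\sum_{r=0}^d\tilde\alpha_r\ov{\alpha_{d-r}}\,y^r,\qquad2d=k-\e-\tilde\e .
\]
We have $H=\tilde A_d+y^dA_d^*$, with
\[
A_d(y)=\frac1{1-y}+\sum_{r=0}^d\delta_ry^r,\qquad
\tilde A_d(y)=\frac1{1-y}+\sum_{r=0}^d\tilde\delta_r\ov{\alpha_{d-r}}\,y^r .
\]
By \eqref{delta}, $A_d-A$ and $\tilde A_d-\tilde A$ tend to $0$ uniformly on $|y|\le2$. The function
\[
F_d=(1-y)^2\bigl(\tilde A_d\tilde A_d^*-A_dA_d^*\bigr)=(1-y)^2\bigl(H\tilde A_d^*-y^dA_d^*H^*\bigr)
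\]
is holomorphic in $1/2<|y|<2$. Every zero of $H$ on $\Sone$ is a zero of $F_d$ of at least the same order. Moreover, $F_d$ converges uniformly in this annulus to $F=(1-y)^2(\tilde A\tilde A^*-AA^*)$. If $F\not\equiv0$, the theorem follows from Hurwitz's theorem.

Suppose $F\equiv0$. Then $R=\tilde A/A$ is meromorphic in $\mathbb C$ and satisfies $R=1/R^*$. So it is also meromorphic at $\infty$, and hence rational. By \eqref{A}, the residue of $A$ at $\nu^2$ is $-\chi(\nu)\nu^{2-\e}$. Therefore $R(\nu^2)=\nu^{\e-\tilde\e}$ for all positive $\nu\equiv1\pmod{LM}$. As $|\e-\tilde\e|\le1$, this forces $\e=\tilde\e$ and $R=1$. Comparing all residues now gives $\ov\psi=\chi$, a contradiction.
\end{proof}

\section{\bf A criterion for exceptional zeros in each degree}\label{S:real}

In this section $\chi$ is admissible, so $\alpha_r>0$ for all $r\ge0$. We write $I=I_\chi$ and $J=J_\chi$.

\subsection{The thresholds}
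For $d\ge2$, let $\lambda_r=1$ if $d$ is even and $\lambda_r=1-2r/d$ if $d$ is odd. Define
\[
\tau_d=\frac1{\alpha_d}\half(-1)^{r-1}\lambda_r\alpha_r\alpha_{d-r},\qquad
\tau_\infty=\frac12+\sum_{r\ge1}(-1)^{r-1}\delta_r .
\]
For example, $\tau_2=\alpha_1^2/(2\alpha_2)$ and $\tau_3=\alpha_1\alpha_2/(3\alpha_3)$. By \eqref{A},
\begin{equation}\label{IJ}
I=\alpha_0-\tau_\infty,\qquad
\frac J2=\frac14+\sum_{r\ge1}(-1)^{r-1}r\delta_r=\frac14+\sum_{\nu\ge2}\frac{b(\nu)\nu^{2-\e}}{(\nu^2+1)^2}.
\end{equation}
The following lemma restates the endpoint criterion of \cite[Theorem 4.1]{P}.

\begin{lemma}\label{L:sign}
For $d\ge2$, we have $d\in\cE(\chi)$ if and only if $\alpha_0<\tau_d$.
\end{lemma}

\begin{proof}
Write $H_d(y)=\alpha_0\alpha_d\prod_j(y^2-u_jy+1)$, with an extra factor $1+y$ if $d$ is odd. Then $\alpha_0\alpha_d\prod_j(2+u_j)$ equals $H_d(-1)=2\alpha_d(\alpha_0-\tau_d)$ for even $d$, and $H_d'(-1)=d\alpha_d(\alpha_0-\tau_d)$ for odd $d$. If $d\notin\cE(\chi)$, all $u_j$ lie in $[-2,2]$, and the product is nonnegative. If $d\in\cE(\chi)$, then $H_d$ has simple zeros, exactly one of which lies in $|y|<1$. That zero is real, hence negative. So one $u_j$ is less than $-2$ and the others lie in $(-2,2)$, and the product is negative.
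\end{proof}

\begin{lemma}\label{L:J}
We have $1/5<J<2$ and $\alpha_1>5/6$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{IJ} and Lemma \ref{L:est}. If $\e=2$, they also give $\alpha_1>5/6$ and $J/2>\frac14-\frac1{25}-(\frac16-\frac1{16})>\frac1{10}$.

Let $\e=1$. Admissibility means that $\chi^*(p)=-1$ for all $p\in T$. So each Euler factor of $\alpha_1$ is at least $(1+p^{-3})^{-1}$, and $\alpha_1\ge\zeta(6)/\zeta(3)>5/6$. Also $b(p)\ge-1$ for every prime $p$, and $b(2)=-1$ implies $b(4)=1$. Put
\[
g(\nu)=\frac{\beta(\nu)}{\nu^3}+\frac{b(\nu)\nu}{(\nu^2+1)^2}\ge0 .
\]
Then $J/2>\sum_{\nu\ge2}g(\nu)-1/12$, so it suffices to prove $\sum_{\nu\ge2} g(\nu)>11/60$. Since $g(p)\ge(p-2)/p^3$, the primes $5,7,11,13,17$ contribute more than $0.053$. If $b(2)\ge0$, then $g(2)+g(3)\ge\frac18+\frac1{27}>0.16$. If $b(2)=-1$, then $b(6)=-b(3)$, and
\[
g(2)+g(4)=\frac18-\frac2{25}+\frac1{64}+\frac4{289}>0.074,\qquad
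g(3)+g(6)\ge\frac1{12}-\frac3{100}+\frac6{1369}>0.057 .
\]
In both cases the sum exceeds $0.184>11/60$.
\end{proof}

\begin{lemma}\label{L:tau}
We have $0<\tau_\infty<1$, and
\[
|\tau_d-\tau_\infty|\le d4^{-d}\quad(d\ge2\text{ even}),\qquad
\Bigl|\tau_d-\tau_\infty+\frac Jd\Bigr|\le\frac d2\,4^{-d}\quad(d\ge3\text{ odd}).
\]
\end{lemma}

\begin{proof}
For even $d$, put $M_d=\tau_\infty$ and $c_d=\frac12$. For odd $d$, put $M_d=\tau_\infty-J/d$ and $c_d=\frac12-\frac1{2d}$. By \eqref{IJ},
\[
M_d=c_d+\sum_{r\ge1}(-1)^{r-1}\lambda_r\delta_r .
\]
Here $c_d+\lambda_1\delta_1\in[\frac16,\frac56]$. Since $|\lambda_r|\le r-1$ for $r\ge2$, the remaining terms total at most $0.7/9$ in absolute value. So $0<M_d<1$.

The weight $(-1)^{r-1}\lambda_r$ is invariant under $r\mapsto d-r$, and equals $-1$ at $r=d$. Its primed sum over $1\le r\le d/2$ is $c_d$. Substituting $\alpha_r=1+\delta_r$ in the definition of $\tau_d$ therefore gives
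\begin{equation}\label{exact}
\alpha_d(\tau_d-M_d)=(1-M_d)\delta_d-\sum_{r>d}(-1)^{r-1}\lambda_r\delta_r+\half(-1)^{r-1}\lambda_r\delta_r\delta_{d-r}.
\end{equation}
For $d=2$, \eqref{delta} now yields $|\tau_2-M_2|\le(\frac7{120}+\frac1{18})/0.95<\frac18$. For $d\ge3$, we use $|\lambda_{d+j}|\le1+2j/3$ and $0.7/\alpha_d<0.71$ to obtain
\[
4^d|\tau_d-M_d|\le0.71\Bigl(1+\frac{17}{27}+\frac43\lambda_1+0.35(d-3)\Bigr).
\]
The right side is less than $1.48$ for $d=3$, less than $2.3$ for $d=5$, and less than $1.4+d/4$ for every $d\ge3$. These bounds prove the lemma.
\end{proof}

\begin{proposition}\label{P:order}
We have $1/4<\tau_3<\tau_5<\tau_7<\dots<\tau_\infty$. For odd $d\ge3$, we have $\tau_d<\tau_m$ for every even $m\ge d-1$, and
\begin{equation}\label{gap}
\frac J{d+2}<\tau_\infty-\tau_d<\frac J{d-2}.
\end{equation}
\end{proposition}

\begin{proof}
We use Lemmas \ref{L:J} and \ref{L:tau}. Let $d\ge3$ be odd. Then $\tau_\infty-\tau_d=(1+\eta)J/d$, with $|\eta|\le\frac52d^24^{-d}<2/(d+2)$. This gives \eqref{gap}. Next,
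\[
d(d+2)(\tau_{d+2}-\tau_d)>\frac25-\frac{d(d+2)(17d+2)}{32\cdot4^d}\ge\frac25-\frac{795}{2048}>0 .
\]
For even $m\ge\max(4,d-1)$,
\[
\tau_m-\tau_d>\frac1{5d}-\frac d2\,4^{-d}-m4^{-m}>0 .
\]
Finally, $\alpha_1>5/6$, $|\delta_2|<0.05$ and $|\delta_3|<0.02$. These give $\tau_3>1/4$ and $3\alpha_1\alpha_3>2\alpha_2^2$. The last inequality says that $\tau_2>\tau_3$.
\end{proof}

\subsection{A lower bound for \texorpdfstring{$|I_\chi|$}{|I|}}
We use the following special case of \cite[Theorem 9.1]{W}, in which $h$ is the absolute logarithmic height. Let $\ell_1,\ell_2$ be $\mathbb Q$-linearly independent logarithms of algebraic numbers $\xi_1,\xi_2$. Let $c$ be algebraic, and put $D=[\mathbb Q(\xi_1,\xi_2,c):\mathbb Q]$. Suppose that
\[
a_j\ge\max\{Dh(\xi_j),e|\ell_j|,1\},\qquad B\ge\max\{e,D,a_1,a_2,e^{h(c)}\}.
\]
Then, with an effective absolute constant $C_0$,
\begin{equation}\label{baker}
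|\ell_1+c\ell_2|\ge\exp\bigl(-C_0D^2a_1a_2\log^2B\bigr).
\end{equation}
The next argument makes quantitative the link between zeros of $A$ and algebraic numbers found in \cite[Theorem 1.3 and Proposition 5.1]{P}.

\begin{proposition}\label{P:baker}
We have $|I|\ge\exp(-CQ^2\log^3Q)$.
\end{proposition}

\begin{proof}
We may assume $|I|\le1/1200$. By \eqref{A} and Lemma \ref{L:est}, $|A''|<3$ on the negative axis. Since $A'(-1)>1/10$, we have $A'>1/20$ on $[-1-\frac1{60},-1+\frac1{60}]$. Hence $A(-t)=0$ for some real $t$ with $|t-1|\le20|I|$.

The character $\chi$ has period $Q$. By \eqref{bern} and analytic continuation,
\[
\sum_{a=1}^Q\frac{\chi(a)ue^{au}}{e^{Qu}-1}=\kappa_\chi\Bigl(\frac{Qu}{2\pi i}\Bigr)^\e A\Bigl(-\frac{Q^2u^2}{4\pi^2}\Bigr)\qquad(u>0).
\]
Put $\ell_1=2\pi\sqrt t/Q$. Then $\xi_1=e^{\ell_1}$ is a root of $\sum_{a\le Q}\chi(a)z^a$, an integer polynomial whose degree and Mahler measure are at most $Q$. Take $\ell_2=i\pi$ and $c=2i/Q$. Then $D\le2Q$ and $Dh(\xi_1)\le2\log Q$. As $Q\ge3$, we may apply \eqref{baker} with $a_1=6\log Q$, $a_2=9$ and $B=9Q$. The result follows, because
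\[
|\ell_1+c\ell_2|=\frac{2\pi}Q|\sqrt t-1|\le42|I|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
The first assertions are Lemma \ref{L:J} and Proposition \ref{P:baker}. By Lemma \ref{L:sign}, $d\in\cE(\chi)$ if and only if $I<\tau_d-\tau_\infty$. Part (i) thus follows from Lemma \ref{L:tau} and \eqref{gap}.

Let $I<0$. Then $\cE(\chi)$ is cofinite by Lemma \ref{L:tau}. Let $d\ge1$ be the largest odd integer outside it. Proposition \ref{P:order} shows that $\cE(\chi)$ contains no odd integer up to $d$. Since $d+2\in\cE(\chi)$, it also shows that $\cE(\chi)$ contains every integer greater than $d$. So $d_0(\chi)=d+1$. Applying \eqref{gap} to $d+2$, and to $d$ if $d\ge3$, gives $d-2<J/|I|<d+4$. This proves (ii).
\end{proof}

\section{\bf The distribution of exceptional degrees}

\subsection{A random Euler product}
Fix $\e\in\{1,2\}$. For $\chi\in\cF_\e$ of conductor $f$ and modulus $fm$, put $X_p=\chi^*(p)$. Put $Y_p=1$ if $p\mid m$, and $Y_p=0$ otherwise. Then
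\begin{equation}\label{model}
\alpha_r=\prod_p\frac{1-X_pY_p\,p^{1-2r-\e}}{1-X_p\,p^{-2r-\e}} .
\end{equation}
Let $\Omega$ be the compact space of all sequences $\omega=(X_p,Y_p)_p$ with $X_p\in\{0,\pm1\}$ and $Y_p\in\{0,1\}$, where all $Y_p=0$ if $\e=1$. Formula \eqref{model} defines $\alpha_r$ for $r\ge1$, and hence $J$ and all $\tau_d$, as continuous functions on $\Omega$. Lemmas \ref{L:J} and \ref{L:tau} and Proposition \ref{P:order} hold on $\Omega$, since their proofs use only the shape of the Euler factors.

Make all coordinates independent random variables, with
\begin{equation}\label{law}
\Pb(X_p=0)=\frac1{p+1},\qquad\Pb(X_p=1)=\Pb(X_p=-1)=\frac p{2(p+1)},
\end{equation}
and with $\Pb(Y_p=1)=1/p$ if $\e=2$. The series $\sum X_p/p$ and $\sum Y_p/p$ converge almost surely, so \eqref{model} also defines a random variable $\alpha_0>0$. For $\e=1$ this is the model for $L(1,\chi)$ used by Granville and Soundararajan \cite{GS}. The method of the next lemma goes back to Chowla and Erd\H os \cite{CE}.

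\begin{lemma}\label{L:law}
As $\chi$ runs over $\cF_\e$, the pair $(\alpha_0,\omega)\in\mathbb R\times\Omega$ converges in distribution to the random pair above. The limit gives positive probability to every nonempty open subset of $(0,\infty)\times\Omega$.
\end{lemma}

\begin{proof}
There are asymptotically $3x/\pi^2$ fundamental discriminants $\Delta$ of each sign with $|\Delta|\le x$. Among them, the values $(\frac\Delta p)$ at finitely many primes are asymptotically independent with law \eqref{law}. This is the classical count of squarefree integers in progressions. Members of $\cF_2$ of modulus at most $x$ correspond to pairs $(\Delta,m)$ with $\Delta>1$ and $2\le m\le x/\Delta$. Given $\Delta$, the number of $m$ with prescribed divisibility by finitely many primes is $cx/\Delta+O(1)$, where $c$ is the corresponding probability. By partial summation over $\Delta$, there are asymptotically $(3/\pi^2)x\log x$ pairs, and $\omega$ has the stated limit law in this family too.

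For joint convergence, it suffices to approximate $\alpha_0$ or $\log\alpha_0$ in probability by a function of the coordinates $p\le z$. The error must tend to $0$ as $z\to\infty$, both in the model and, after letting $x\to\infty$, in the family.

If $\e=2$, truncating \eqref{model} at $z$ changes $\log\alpha_0$ by $O(1/z+\sum_{p>z}Y_p/p)$. This has mean $O(1/z)$ in both settings, because $O(p^{-1}x\log x)$ pairs have $p\mid m$.

If $\e=1$, the P\'olya--Vinogradov inequality gives $\alpha_0=\sum_{\nu\le x^{2/3}}(\frac\Delta\nu)/\nu+O(x^{-1/6}\log x)$. If $l$ is not a square, then $(\frac\cdot l)$ is a nonprincipal character of modulus at most $4l$. Summing over all integers $\Delta$ and using the same inequality, we get
\[
\frac1x\sum_{-x\le\Delta<0}\ \Bigl|\sum_{z<\nu\le x^{2/3}}\Bigl(\frac\Delta\nu\Bigr)\frac1\nu\Bigr|^2\le\sum_{l>z}\frac{\sigma_0(l^2)}{l^2}+O(x^{-1/3}\log x).
\]
In the model only products that are squares have nonzero mean. So, by Fatou's lemma applied to the partial Euler products, the sum on the right also bounds the mean square of $\alpha_0-\sum_{\nu\le z}b(\nu)/\nu$. This sum tends to $0$ as $z\to\infty$, which proves the first assertion.

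Now fix $a>0$ and finitely many coordinates. Each remaining Euler factor of $\alpha_0$ can be made $1$, or $1\pm1/p+O(p^{-2})$ with either sign. Since $\sum1/p$ diverges, for every large $z$ we can choose the remaining coordinates $p\le z$ so that the partial product is within any prescribed distance of $a$. This choice has positive probability. The product over $p>z$ is independent of it, and tends to $1$ in probability. This proves the second assertion.
\end{proof}

\subsection{Concentration near a threshold}
For $2\le d\le\infty$, put $Z_d=\log(\alpha_0/\tau_d)$.

\begin{lemma}\label{L:conc}
For $0<\eta<1$, we have $\Pb(|Z_d|\le\eta)\ll_d\eta$ and $\Pb(-\eta\le Z_\infty<0)\gg\eta$.
\end{lemma}

\begin{proof}
If $Y_p=0$, raising $X_p$ by $1$ changes each $\alpha_r$ with $r\ge1$ by $O(p^{-2r-\e})$. Since $\tau_d>1/4$, it increases $Z_d$ by $p^{-\e}(1+O_d(1/p))$, uniformly in the other coordinates.

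Let $\sigma=\pm1$. By the prime number theorem with the classical error term, there are distinct primes $p_j$, for $j\ge j_0$, with $p_j^{-\e}=2^{-j}(1+\sigma/j+O(j^{-3}))$. The increase at $p_j$ then lies between numbers $l_j\le u_j$ of the form $2^{-j}(1+\sigma/j+O_d(j^{-3}))$. If $j_0$ is large, then $l_j>0$ and
\[
l_j\ge2u_{j+1}\quad(\sigma=1),\qquad\qquad u_j\le2l_{j+1}\quad(\sigma=-1).
\]
Call $j$ \emph{good} if $Y_{p_j}=0$ and $X_{p_j}\ne0$. This fails with probability less than $2/p_j$.

For the upper bound, take $\sigma=1$ and $k\ge j_0$. Condition on everything except the signs of $X_{p_j}$ for good $j\le k$. Two choices of signs that first differ at $j$ give values of $Z_d$ differing by at least
\[
2l_j-2\sum_{j<i\le k}u_i\ge2l_k .
\]
So at most one choice gives $|Z_d|<l_k$. If $N_0$ is the number of indices that are not good, then
\[
\Pb(|Z_d|<l_k)\le2^{j_0-k}\,\mathbb E\,2^{N_0}\le2^{j_0-k}\prod_j(1+2/p_j)\ll_d2^{-k}.
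\]

For the lower bound, take $\sigma=-1$ and $d=\infty$. Let $Z^0$ be the value of $Z_\infty$ after all $X_{p_j}$ are replaced by $0$. Since $\sum1/p_j<\infty$, the last paragraph of the proof of Lemma \ref{L:law} shows that $|Z^0|<l_{j_0}/2$ with positive probability. Independently, all $j$ are good with positive probability. Condition on these two events and on the coordinates at all other primes. Then $Z_\infty$ is a continuous function of the signs $X_{p_j}$, increasing in each of them.

For a finite initial string $s$ of signs, let $\mathcal I(s)$ be the closed interval from the least to the greatest value of $Z_\infty$ over all continuations of $s$. The interval of the empty string contains $[-l_{j_0}/2,l_{j_0}/2]$. Since $u_j\le\sum_{i>j}l_i$, the intervals $\mathcal I(s,-)$ and $\mathcal I(s,+)$ meet, and so they cover $\mathcal I(s)$. Hence, for $\eta<l_{j_0}$ and each $k\ge j_0$, some string $s=(s_{j_0},\dots,s_k)$ satisfies $-\eta/2\in\mathcal I(s)$. This string has probability at least $2^{-k}$, and $\mathcal I(s)$ has length $O(2^{-k})$. Choose $k$ with $2^{-k}\asymp\eta$ so that this length is less than $\eta/2$. This gives the lower bound for $\eta<l_{j_0}$, and the remaining range follows by monotonicity.
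\end{proof}

\subsection{Proofs of the density theorems}

\begin{proof}[Proof of Theorem \ref{T:density}]
Let $U$ be the set of $(a,\omega)\in(0,\infty)\times\Omega$ with $a\ne\tau_d(\omega)$ for all $2\le d\le\infty$. Put $\cE(a,\omega)=\{d\ge2:a<\tau_d(\omega)\}$, so that $\cE(\chi)=\cE(\alpha_0,\omega)$ by Lemma \ref{L:sign}. The functions $\tau_d$ are continuous and converge uniformly to $\tau_\infty$. Hence $U$ is open and $\cE(a,\omega)$ is locally constant on $U$. By Lemma \ref{L:conc}, $U$ has probability $1$.

The conditions $\cE\in\mathcal C$ and $\cE\notin\mathcal C$ thus split $U$ into two open sets whose probabilities sum to $1$. By Lemma \ref{L:law} and the portmanteau theorem, the characters with $\cE(\chi)\in\mathcal C$ have a density, equal to the probability of the first set. This density is positive whenever that set is nonempty. In particular,
\begin{equation}\label{mu}
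\mu_d=\Pb(\alpha_0<\tau_d)\qquad(2\le d\le\infty),
\end{equation}
and (i) follows from Proposition \ref{P:order}.

For odd $d$, we have $\mu_\infty-\mu_d=\Pb(\tau_d\le\alpha_0<\tau_\infty)$. By \eqref{gap}, $\log(\tau_\infty/\tau_d)\asymp1/d$ uniformly on $\Omega$. For even $d$, Lemma \ref{L:tau} gives $|\mu_\infty-\mu_d|\le\Pb(|\alpha_0-\tau_\infty|\le d4^{-d})$. So (ii) follows from Lemma \ref{L:conc} for $Z_\infty$.

By monotonicity, it suffices to prove (iii) for odd $D\ge3$. If $I_\chi<0$, Theorem \ref{T:structure} shows that $d_0(\chi)>D$ exactly when $D\notin\cE(\chi)$. These characters have density $\mu_\infty-\mu_D\asymp1/D$. If $I_\chi>0$, then $d_0(\chi)>D$ forces $I_\chi<D4^{-D}$. These characters have density $O(D4^{-D})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:patterns}]
By the preceding proof, it suffices to find one point of $U$ with each property. For (iii), take any $\omega$ and any $a\in(\tau_{D-1},\tau_{D+1})$ different from all thresholds, where $\tau_1$ means $0$.

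For (i) and (ii), choose an odd $R\ge3$ such that $E$ contains all or none of the even integers beyond $R$. Choose $g(u)=\sum_jg_ju^j\in\mathbb Z[u]$ such that, for even $d$ with $2\le d<R$, the value $g(4^{-d})$ is positive if $d\in E$ and negative otherwise. Let $z\to\infty$. For each $j$, select $2^{j\e}|g_j|$ primes in $[2^jz,(1+o(1))2^jz]$, and put $X_p=\operatorname{sgn}g_j$ at these primes. Set all other $X_p$, and all $Y_p$, equal to $0$.

The number of selected primes does not depend on $z$. Hence $\delta_r\ll z^{-2r-\e}$ uniformly for $r\ge1$, and $\delta_r=(g(4^{-r})+o(1))z^{-2r-\e}$ for fixed $r$. In particular, $\tau_\infty\to1/2$. For even $d$, identity \eqref{exact} now gives
\[
\tau_d-\tau_\infty=
\begin{cases}
\bigl(\tfrac12g(4^{-d})+o(1)\bigr)z^{-2d-\e},&d<R,\\[3pt]
O(dz^{-2d-\e})=O(z^{-2R-2-\e}),&d>R,
\end{cases}
\]
uniformly in $d$. For large $z$, take $a=\tau_\infty+\eta$ in case (i) and $a=\tau_\infty-\eta$ in case (ii). Here $\eta\in[z^{-2R-\e},2z^{-2R-\e}]$ is chosen so that $a$ is not a threshold. Then the even elements of $\cE(a,\omega)$ are exactly those of $E$. In case (i) there are no odd elements, since $a>\tau_\infty$.
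\end{proof}

\subsection{Complex characters}
The bound in Theorem \ref{T:four} is also attained by a positive proportion of non-real characters.

\begin{proposition}\label{P:complex}
Fix $n\ge3$. As $q\to\infty$ through primes, the proportion of odd $\chi$ mod $q$ for which $S_{2n}(x;\chi,\ov\chi)$ has exceptional zeros tends to a limit strictly between $0$ and $1$.
\end{proposition}

\begin{proof}
Put $d=n-1$. Use \eqref{model} with $\e=1$, $Y_p=0$ and $X_p=e^{i\theta_p}$, where the angles are independent and uniform. By orthogonality, the values of $\chi$ at finitely many primes converge in distribution to the $X_p$. Also, for large $q$, the sum $\sum_{z<\nu\le q^{2/3}}\chi(\nu)/\nu$ has mean square $O(1/z)$. As in Lemma \ref{L:law}, it follows that $(\alpha_0,\dots,\alpha_d)$ converges in distribution to its model.

We claim that the limit law is absolutely continuous on $\mathbb C^{d+1}$. Write $(\log\alpha_r)_{r\le d}=\sum_pv_p(\theta_p)$. If a real linear form $(z_r)\mapsto\Re\sum c_rz_r$ vanishes at $v_p'(\theta)$ for all $\theta$, its first Fourier coefficient gives $\sum c_rp^{-2r-1}=0$. For a nonzero form, this holds for at most $d$ primes. So we can successively choose $2d+2$ distinct primes and angles at which the vectors $v_p'(\theta_p)$ are linearly independent over $\mathbb R$. The sum of these $v_p$ is a real analytic map whose Jacobian is nonzero almost everywhere. Its law is therefore absolutely continuous. Adding the independent remaining terms and exponentiating preserves this property.

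The discriminant of $H_d$ is nonzero when all $\alpha_r=1$. Hence, almost surely, $H_d$ has $d$ simple nonzero zeros. Near such a point the number of exceptional zeros is constant, by the symmetry $y\mapsto1/\ov y$. So the limiting proportion exists.

Finally, take $X_p=1$ for small $p$, and choose the later $X_p=\pm1$ so that the product for $\alpha_0$ converges to a given $a>0$. This shows that the support contains $(a,\zeta(3),\dots,\zeta(2d+1))$. For small $a$, the polynomial $H_d$ has a nonzero zero near $0$. For large $a$, the polynomial $H_d/(a\alpha_d)$ is close to $1+y^d$, so its zeros are simple and lie on $\Sone$. Both properties persist in a neighborhood, and so both have positive probability.
\end{proof}

\section{\bf Concluding remarks}

Theorems \ref{T:structure} and \ref{T:density} give the arithmetic bound for the threshold, and the existence and positivity of the limiting proportions, asked for in \cite[Section 7]{P}. The proportions are determined by \eqref{mu}, but we have neither a closed form nor certified numerical values for them.

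Theorem \ref{T:density}(iii) suggests that the worst-case bound for $d_0(\chi)$ is far from the truth. By Theorem \ref{T:structure}(ii), when $I_\chi<0$, a bound polynomial in $Q$ is equivalent to $|I_\chi|\gg Q^{-O(1)}$. Estimate \eqref{baker} is too weak to give this.

For non-real $\chi$, we have not proved that exceptional zeros occur either for all large $n$ or for only finitely many $n$. The difficulty is to exclude a zero of $A$ on $\Sone$, which for real $\chi$ amounts to the nonvanishing of $I_\chi$.

\end{document}
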